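# A short proof of global well-posedness for the compressible Navier–Stokes equations with striated density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Zodji proved global well-posedness of the barotropic compressible Navier–Stokes equations for large bulk viscosity, $H^1$ velocity and bounded striated density, with vacuum allowed. We give a much shorter proof. It uses classical smooth solutions as approximations, one energy computation for both dimensions, and one stability estimate for both existence and uniqueness. It needs no local theory for rough densities, no paradifferential calculus and no compactness argument for the density.

## 1. The theorem

### 1.1 Statement

On $\mathbb R^d$, $d\in\{2,3\}$, consider
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=Lu, \tag{1}
$$
where $L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$. Put $\nu=2\mu+\lambda$. We fix $\mu>0$, $\tilde\rho>0$ and $P\in C^1([0,\infty))$ with $P'>0$ on $(0,\infty)$. Unless stated otherwise, constants may depend on these, but not on $\nu$. The data satisfy
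$$
0\le\rho_0\le\rho_0^*,\qquad \rho_0-\tilde\rho\in L^2,\qquad u_0\in H^1. \tag{2}
$$
In particular $\tilde\rho\le\rho_0^*$.

Write $\|\cdot\|_q$ for the $L^q$ norm, $\dot f=\partial_tf+u\cdot\nabla f$ and $\sigma(t)=\min(1,t)$. Set
$$
G=P(\rho)-P(\tilde\rho),\qquad F=\nu\operatorname{div}u-G,\qquad H(r)=r\int_{\tilde\rho}^r\frac{P(s)-P(\tilde\rho)}{s^2}\,ds,
$$
$$
a^2=\mu\|\nabla u\|_2^2+(\mu+\lambda)\|\operatorname{div}u\|_2^2,\qquad z=\|\sqrt\rho\,\dot u\|_2,\qquad V(t)=\int_0^t\|\nabla u\|_\infty .
$$
The energy functionals are
$$
E(t)=\int\Big(\tfrac12\rho|u|^2+H(\rho)\Big)+\int_0^ta^2,\qquad \mathcal A_1(t)=\tfrac12a^2+\int_0^tz^2,
$$
$$
\mathcal A_2(t)=\sigma z^2+\int_0^t\sigma\Big(\mu\|\nabla\dot u\|_2^2+\frac{\mu+\lambda}{\nu^2}\|\dot F\|_2^2\Big).
$$
Let $E_0=E(0)$ and $E_0^\nu=E_0+\mu\|\nabla u_0\|_2^2+\nu\|\operatorname{div}u_0\|_2^2+\nu^{-1}\|G(0)\|_2^2$.

For a vector field $X$ put $\partial_Xf=\operatorname{div}(fX)-f\operatorname{div}X$. Given fields $X_1,\dots,X_m$ at time $0$, transport them by $\dot X_j=\partial_{X_j}u$ and set
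$$
\mathcal A_3(t)=\max_j\big(\|X_j\|_\infty+\|\nabla X_j\|_p\big)+\max_j\|\partial_{X_j}\rho\|_p,
$$
$$
I(t)=\inf_x\max_{j_1<\dots<j_{d-1}}|X_{j_1}\wedge\dots\wedge X_{j_{d-1}}|^{1/(d-1)}.
$$
The density is *striated* if $\mathcal A_3<\infty$ and $I>0$.

A *Lipschitz solution* is a distributional solution of (1) with data $(\rho_0,\rho_0u_0)$ such that, on bounded time intervals,
$$
0\le\rho\in L^\infty_{t,x},\quad \rho-\tilde\rho\in L^\infty_tL^2,\quad u\in L^\infty_tH^1,\quad \nabla u\in L^1_tL^\infty,
$$
and $Lu-\nabla P(\rho)=\sqrt\rho\,g$ for some $g\in L^2_tL^2$. The last condition expresses $\sqrt\rho\,\dot u\in L^2_tL^2$.

**Theorem.** *Let $2<p<\infty$ if $d=2$, and $3<p<6$ if $d=3$. Assume (2), $\mathcal A_3(0)<\infty$ and $I(0)>0$. There are $c>0$, depending only on $\mu$ and $\rho_0^*$, and $\nu_0=\nu_0(\rho_0^*,E_0,\|\nabla u_0\|_2)$ with the following property. Suppose $\nu\ge\nu_0$ and, if $d=3$, $E_0E_0^\nu\le c$. Then (1) has exactly one global Lipschitz solution. For $t\ge0$ it satisfies*
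$$
E(t)\le E_0,\qquad \mathcal A_1(t)+\mathcal A_2(t)\le CE_0^\nu, \tag{3}
$$
$$
\|\rho(t)-\tilde\rho\|_\infty\le\|\rho_0-\tilde\rho\|_\infty+C\big(\nu^{-1/6}E_0^{1/2}+\nu^{-1}(E_0^\nu)^{1/2}\big), \tag{4}
$$
$$
I(t)\ge I(0)e^{-V(t)},\qquad \mathcal A_3(t)\le\mathcal A_3(0)\,e^{C_0(1+t+V(t))}, \tag{5}
$$
$$
V(t)\le C_0\Big(1+\log\frac{\mathcal A_3(0)}{I(0)}\Big)e^{C_0t}, \tag{6}
$$
$$
\int_0^t\max_j\|\partial_{X_j}\nabla u\|_p\le C_0(1+t)\sup_{s\le t}\mathcal A_3(s). \tag{7}
$$
*Here $C=C(\rho_0^*,E_0)$ and $C_0=C_0(p,\rho_0^*,E_0^\nu)$. As usual, the term $z(t)$ in $\mathcal A_2$ is defined for almost every $t$.*

This is the main theorem of Liao and Zodji [LZ, Theorem 1.6 of the arXiv version]. Their solutions are Lipschitz solutions by (8) below, and their density bound follows by squaring (4). The statement above is slightly stronger: $P$ need only be $C^1$, and (6) is logarithmic rather than linear in $\mathcal A_3(0)/I(0)$.

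Three details of the statement printed there have been corrected: the dependence of $c$ on $\rho_0^*$, the exponent in (5) for small $t$, and the supremum in (7). Section 7 shows that the last two are false as printed, and that the first would imply global regularity for the three-dimensional incompressible Navier–Stokes equations.

### 1.2 Previous work

The functionals $\mathcal A_1,\mathcal A_2$ and their use with the effective flux $F$ go back to Hoff [H]. The striated regularity method is Chemin's [Ch]. Danchin, Fanelli and Paicu [DFP] proved local well-posedness for striated densities close to a constant. Danchin and Mucha [DM] obtained global solutions with vacuum on the torus for large $\nu$.

To my knowledge, [LZ] contains the only previous proof of the theorem. Two later results treat related parts of the problem. Lei and Xiong [LX] construct weak solutions on $\mathbb R^2$ for $P=\rho^\gamma$ with no restriction on $\nu\|\operatorname{div}u_0\|_2^2$. Pescatore and Violini [PV] prove uniqueness on $\mathbb T^2$ without striated regularity. Neither propagates striated regularity or treats $d=3$.

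### 1.3 What is new

The contribution is the proof, which is simpler in four ways.

1. **Classical approximations suffice.** In [LZ] mollification is set aside because it destroys the structure of the density. A new local theory is built instead, with compatibility conditions and estimates for $\ddot u$. However, Friedrichs' commutator lemma shows that mollification keeps the striated *norm* bounded, and nothing more is needed.

2. **One truncation inequality handles the pressure.** Inequality (14) replaces the higher potential energies and space-time pressure estimates of [LZ], and treats both dimensions together. For $d=2$ and fixed $\nu$, Xu and Zhong [XZ] obtain a related inequality by BMO interpolation. Here the factor $\nu^2$ matters.

3. **The Lipschitz bound is proved directly.** Lemma 5 replaces Chemin's logarithmic estimate and commutator estimates of the kind used in [DFP, PZ]. Its linear algebra step is in the spirit of Serfati [S].

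4. **Existence and uniqueness come from one estimate.** We extend the Lagrangian uniqueness argument of [DFP] to different initial densities with vacuum. The approximations then form a Cauchy sequence.

From [LZ] we keep the use of the div–curl structure [CLMS] in (15) and the integration by parts in time in Lemma 3. As in [LX], we use that the estimates become uniform in $\nu$ after time $1$.

## 2. Standard tools

We write $(\nabla\varphi)_{ij}=\partial_j\varphi^i$ and $\operatorname{curl}\varphi=\nabla\varphi-\nabla\varphi^T$. Besides the Sobolev, Morrey and Gagliardo–Nirenberg inequalities, we use three classical results. Let $1<q<\infty$.

**(T1) Calderón–Zygmund estimates.** If $\varphi\in L^q$ or $\nabla\varphi\in L^q$, then $\|\nabla\varphi\|_q\lesssim\|\operatorname{div}\varphi\|_q+\|\operatorname{curl}\varphi\|_q$. If $\varphi\in H^1$, then $\|\nabla\varphi\|_{BMO}\lesssim\|\operatorname{div}\varphi\|_\infty+\|\operatorname{curl}\varphi\|_\infty$.

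**(T2) The commutator theorem [CRW].** For the Leray projector $\mathbb P$, the commutator $[\mathbb P,f]$ has norm $\lesssim\|f\|_{BMO}$ on $L^q$. Since $\mathbb P\nabla h=0$, this gives
$$\|\mathbb P(f\nabla h)\|_q\lesssim\|f\|_{BMO}\|\nabla h\|_q .$$

**(T3) Local smooth solutions [VH, K].** Let $P$ be smooth, $(\rho_0-\tilde\rho,u_0)\in H^6$ and $\inf\rho_0>0$. Then (1) has a unique solution with $\inf\rho>0$, $(\rho-\tilde\rho,u)\in C([0,T];H^6)$ and $u\in L^2(0,T;H^7)$. For fixed coefficients, $T>0$ depends only on bounds for the $H^6$ norm of the data and for $\|1/\rho_0\|_\infty$. We call these solutions *smooth*.

If $\rho\ge0$, then, with a constant depending on a bound for $\|\rho-\tilde\rho\|_2$,
$$
\|f\|_2\lesssim\|\sqrt\rho f\|_2+\|\nabla f\|_2. \tag{8}
$$
Indeed, $|\{\rho<\tilde\rho/2\}|\le4\|\rho-\tilde\rho\|_2^2/\tilde\rho^2$. Tile $\mathbb R^d$ by equal cubes of at least twice this volume and apply Poincaré's inequality on each.

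The flow $\Phi$ of a Lipschitz solution is bi-Lipschitz. Both $B=\nabla\Phi$ and $B^{-1}$ have operator norm at most $e^{V}$. With $J=\det B$,
$$
\rho\circ\Phi=\rho_0/J,\qquad X_j\circ\Phi=BX_j(0). \tag{9}
$$

## 3. Energy and density bounds

In this section $(\rho,u)$ is a smooth solution on $[0,T]$ with $\rho\le\bar\rho:=3\rho_0^*$. We may assume $E_0>0$. Fix $\Pi,\kappa>0$ such that
$$
\bar\rho P'(r)\le\Pi,\qquad |P(r)-P(\tilde\rho)|\ge\kappa|r-\tilde\rho|\qquad(0\le r\le\bar\rho),
$$
and assume $\nu\ge1+2\mu+\Pi^2$. All constants depend on $P$ only through $\Pi$ and $\kappa$, and on the data only through upper bounds. **Until $c$ is chosen, they depend only on $\mu$ and $\rho_0^*$.**

Put $M=\nabla u$, $\theta=\operatorname{div}u$, $\Omega=\operatorname{curl}u$ and $w=\dot u$. Then $a^2=\nu\|\theta\|_2^2+\frac\mu2\|\Omega\|_2^2$, and
$$
\rho w=\nabla F+\mu\operatorname{div}\Omega,\qquad \dot M=\nabla w-M^2,\qquad \dot G=-\rho P'\theta. \tag{10}
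$$
The divergence and curl of the first equation give, for each fixed $1<q<\infty$,
$$
\|\nabla F\|_q+\|\nabla\Omega\|_q\lesssim\|\rho w\|_q. \tag{11}
$$

Testing the momentum equation with $u$ gives $E(t)=E_0$. Regard $G$ as a function of the density. Since $H''(r)=P'(r)/r$, we have $|G|\le\bar\rho|H'|$, and hence $|(G^2)'|\le2\Pi|H'|$. Therefore
$$
\int_0^Ta^2\le E_0,\qquad |G|\le\Pi,\qquad \kappa^2\|\rho-\tilde\rho\|_2^2\le\|G\|_2^2\le2\Pi E_0. \tag{12}
$$

For matrices define $N(A,A')=\operatorname{tr}A\operatorname{tr}A'-\operatorname{tr}(AA')$, and put $N_0=N(M,M)$. By (10),
$$
\operatorname{div}w=\dot\theta+\theta^2-N_0,\qquad \operatorname{curl}w=\dot\Omega+O(|M|^2). \tag{13}
$$
Finally set
$$
\mathcal E=E_0+a^2,\qquad K=a^2+a^{4-d}z^{d-2},\qquad \mathcal Tf=\dot f+\theta f.
$$
Note that $\mathcal E(0)\le E_0^\nu$ and $\frac d{dt}\int f=\int\mathcal Tf$.

**Lemma 1.** *At each time, and for every $v\in H^1$,*
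$$
\|M\|_4^4+\nu^2\|\theta\|_4^4\lesssim a^{4-d}z^d+a^2\le Kz^2+a^2, \tag{14}
$$
$$
\|M\|_d^2\lesssim1+K,\qquad \Big|\int FN(M,\nabla v)\Big|\lesssim z(1+K)^{1/2}\|\nabla v\|_2. \tag{15}
$$

*Proof.* Let $f=(|F|-\Pi)_+$. Since $|G|\le\Pi$, we have $f\le\nu|\theta|\le f+2\Pi$. Distinguishing whether $\nu|\theta|\ge4\Pi$ or not gives
$$\nu^4\theta^4\le16f^4+16\Pi^2\nu^2\theta^2 .$$
By Gagliardo–Nirenberg and (11),
$$\|f\|_4^4\lesssim\|f\|_2^{4-d}\|\nabla f\|_2^d\lesssim(\nu\|\theta\|_2)^{4-d}z^d .$$
As $\Pi^2\|\theta\|_2^2\le a^2$, this bounds $\nu^2\|\theta\|_4^4$. In the same way $\|\Omega\|_4^4\lesssim a^{4-d}z^d$, and (T1) gives (14).

The first bound in (15) is trivial if $d=2$. If $d=3$, it follows from $\|M\|_3^3\le\|M\|_2\|M\|_4^2\lesssim(az)^{3/2}+a^2$.

For the second bound, when $d=3$ use Hölder's inequality and $\|F\|_6\lesssim z$. When $d=2$, $N(M,\nabla v)$ is the sum of the Jacobians of $(u^1,v^2)$ and $(v^1,u^2)$. For any Jacobian,
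$$\int F\,\nabla^\perp h_1\cdot\nabla h_2=\int\nabla^\perp h_1\cdot\mathbb P(F\nabla h_2).$$
Apply (T2) and $\|F\|_{BMO}\lesssim\|\nabla F\|_2\lesssim z$. ∎

In both dimensions Young's inequality gives
$$
az(1+K)^{1/2}\le\varepsilon z^2+C_\varepsilon(a^2+a^{2d}). \tag{16}
$$

**Lemma 2.** *There is $c=c(\mu,\rho_0^*)>0$ such that, if $d=2$ or $E_0E_0^\nu\le2c$, then*
$$
\mathcal E(t)+\int_s^tz^2\le C\,\mathcal E(s)\quad(0\le s\le t\le T),\qquad \int_0^TK\le C, \tag{17}
$$
*with $C=C(\mu,\rho_0^*,E_0)$.*

*Proof.* Testing (10) with $w$ gives $z^2=-\int F\operatorname{div}w-\frac\mu2\int\Omega:\operatorname{curl}w$. Insert (13) and the identity
$$F(\dot\theta+\theta^2)=\mathcal T\big(\tfrac\nu2\theta^2-G\theta\big)+\tfrac\nu2\theta^3-\rho P'\theta^2 .$$
We obtain
$$
\frac d{dt}\Big(\frac{a^2}2-\int G\theta\Big)+z^2=\int\Big(FN_0+\rho P'\theta^2-\frac\nu2\theta^3+O(|M|^3)\Big).
$$
The cubic terms are $\lesssim a(\nu\|\theta\|_4^2+\|M\|_4^2)$, and $\int\rho P'\theta^2\le a^2$. By Lemma 1 the right side is therefore $\lesssim az(1+K)^{1/2}+a^2$. Also $|\int G\theta|\le a^2/4+2E_0$ by (12). Using (16) and integrating,
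$$
\mathcal E(t)+\int_s^tz^2\le C_1\mathcal E(s)+C_1\int_s^ta^2\mathcal E^{d-1},\qquad C_1=C_1(\mu,\rho_0^*)\ge1. \tag{18}
$$

Take $c=1/(16C_1^2)$. If $d=3$, then (18) gives $\mathcal E(t)\le C_1E_0^\nu+C_1E_0\sup_{[0,t]}\mathcal E^2$. This improves the bound $\mathcal E\le2C_1E_0^\nu$ to $\mathcal E\le\frac32C_1E_0^\nu$, so by continuity that bound holds on $[0,T]$.

Thus $\int_0^Ta^2\mathcal E^{d-2}\le C$ in both dimensions, and Gronwall's lemma in (18) gives the first claim. Finally, $\int K\le2E_0$ if $d=2$, and $\int K\le E_0+C(E_0E_0^\nu)^{1/2}$ if $d=3$. ∎

From now on we assume the hypothesis of Lemma 2, and constants may also depend on $E_0,\Pi,\kappa,\tilde\rho$. Put $\mathcal D=\mu\|\nabla w\|_2^2+\nu^{-1}\|\dot F\|_2^2$.

**Lemma 3.** *For $0\le s\le t\le T$,*
$$
z(t)^2+\int_s^t\mathcal D\lesssim z(s)^2+\mathcal E(s)+\mathcal E(s)^d. \tag{19}
$$

*Proof.* Let $S=F\,\mathrm{Id}+\mu\Omega$. Applying $\mathcal T$ to $\rho w=\operatorname{div}S$ gives $\rho\dot w=\operatorname{div}(\dot S+\theta S-SM^T)$. Test with $w$ and use (13):
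$$
\frac12\frac d{dt}z^2+\frac\mu2\|\operatorname{curl}w\|_2^2=-\int\Big(\dot F\operatorname{div}w+FN(M,\nabla w)+O(|M|^2|\nabla w|)\Big).
$$
By (10) and (13),
$$
\operatorname{div}w=\dot F/\nu+Q-N_0,\qquad Q:=\theta^2-\rho P'\theta/\nu. \tag{20}
$$
By (14), $\nu\|Q\|_2^2\lesssim Kz^2+a^2$.

Next, $\int\dot FN_0=\frac d{dt}\int FN_0-\int F\,\mathcal TN_0$. From $\dot M=\nabla w-M^2$ we get
$$
\mathcal TN_0=2N(M,\nabla w)+\Gamma,\qquad \Gamma=\theta^3-3\theta\operatorname{tr}M^2+2\operatorname{tr}M^3.
$$
By Newton's identities, $\Gamma=0$ if $d=2$ and $\Gamma=6\det M$ if $d=3$. Hence $Z=z^2/2-\int FN_0$ satisfies
$$
Z'+\frac1\nu\|\dot F\|_2^2+\frac\mu2\|\operatorname{curl}w\|_2^2=-\int\Big(\dot FQ+3FN(M,\nabla w)+F\Gamma+O(|M|^2|\nabla w|)\Big).
$$

By (20), (14) and (T1),
$$\mathcal D\lesssim\nu^{-1}\|\dot F\|_2^2+\|\operatorname{curl}w\|_2^2+Kz^2+a^2 .$$
If $d=3$, then
$$\Big|\int F\Gamma\Big|\lesssim\|F\|_6\|M\|_3\|M\|_4^2\lesssim(1+K)z^2+a^2 .$$
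By Lemma 1 and Young's inequality, the other terms on the right are at most $\varepsilon\mathcal D+C_\varepsilon((1+K)z^2+a^2)$. Thus
$$Z'+C^{-1}\mathcal D\lesssim(1+K)z^2+a^2 .$$
By (15) and (16), $|Z-z^2/2|\le z^2/4+C(\mathcal E+\mathcal E^d)$. Integrating and using (17),
$$
z(t)^2+\int_s^t\mathcal D\lesssim z(s)^2+\mathcal E(s)+\mathcal E(s)^d+\int_s^tKz^2 .
$$
Gronwall's lemma and $\int K\le C$ finish the proof. ∎

**Time weights.** These come from averaging over the starting time $s$. Since $\int_0^{\sigma(t)}\mathcal E\le2E_0$, integrating (17) and (19) over $s\in(0,\sigma(t))$ gives
$$
\sigma\mathcal E+\int_0^t\sigma z^2\lesssim E_0,\qquad \sigma z^2+\int_0^t\sigma\mathcal D\lesssim E_0^\nu+E_0(E_0^\nu)^{d-1}\lesssim E_0^\nu. \tag{21}
$$
Together with (17) for $s=0$, this proves (3). Integrating (19) over $s\in(\frac12,1)$ and using the first bound in (21) gives
$$
\mathcal E(t)+z(t)^2+\int_1^t(z^2+\mathcal D)\lesssim E_0\qquad(t\ge1). \tag{22}
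$$

Let $q\in\{4,p\}$ and choose $q_1>q$ with $H^1\subset L^{q_1}$. This is where $p<6$ is used when $d=3$. Interpolating between $L^2$ and $L^{q_1}$ and using (8), we get, for some $\beta\in(0,1)$,
$$
\|\rho w\|_q^2\lesssim z^{2\beta}(z^2+\mathcal D)^{1-\beta}\lesssim\sigma^{\beta-1}(z^2+\sigma\mathcal D). \tag{23}
$$
Here $\sigma^{\beta-1}$ is integrable at $0$, and $\int_0^T(z^2+\sigma\mathcal D)\lesssim E_0^\nu$. By Cauchy–Schwarz,
$$
b:=1+\|M\|_2+\|Lu-\nabla P(\rho)\|_p\quad\text{satisfies}\quad\int_0^t(b+\sigma b^2)\le C_0(1+t). \tag{24}
$$

**The density.** Let $\xi=|\rho-\tilde\rho|$. Since $\nu\dot\rho=-\rho(F+G)$, along trajectories $\nu\dot\xi\le\rho(\|F\|_\infty-\kappa\xi)$. Hence
$$
\nu\dot\xi\lesssim\|F\|_\infty,\qquad \nu\,\xi^2\dot\xi\lesssim\|F\|_\infty^3. \tag{25}
$$
We use the first inequality for $t\le1$ and the second for $t\ge1$.

By (12), $\|F\|_2^2\lesssim\nu\mathcal E$. Since $\|F\|_\infty\lesssim\|F\|_2+\|\nabla F\|_4$, (11) and (23) give
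$$
\int_0^{\sigma(t)}\|F\|_\infty\lesssim(\nu E_0)^{1/2}+(E_0^\nu)^{1/2}. \tag{26}
$$
Also $\|F\|_\infty^3\lesssim\|F\|_2\|\nabla F\|_4^2$ if $d=2$, and $\|F\|_\infty^3\lesssim\|F\|_6\|\nabla F\|_4^2$ if $d=3$. So by (22) and (23), for $t\ge1$,
$$
\int_1^t\|F\|_\infty^3\lesssim\int_1^t(\|F\|_2+z)(z^2+\mathcal D)\lesssim\nu^{1/2}E_0^{3/2}. \tag{27}
$$
Integrating (25) now proves (4).

Since $E_0^\nu\le3E_0+(\mu+\nu)\|\nabla u_0\|_2^2$, the last term of (4) tends to $0$ as $\nu\to\infty$. Choose $\nu_0$ so that it is at most $\rho_0^*/2$ for $\nu\ge\nu_0$. Then $\rho\le\frac52\rho_0^*<\bar\rho$. By continuity, the assumption $\rho\le\bar\rho$ therefore holds automatically.

We conclude that **for $\nu\ge\nu_0$, a smooth solution satisfies $\rho\le\bar\rho$, (3), (4) and (24) as long as it exists.**

## 4. Striated regularity

Let $\eta_\varepsilon$ be a standard mollifier. The first lemma is a form of Friedrichs' commutator lemma; compare [DL].

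**Lemma 4.** $\|\partial_X(\eta_\varepsilon*f)\|_p\le\|\partial_Xf\|_p+C\|\nabla X\|_p\|f\|_\infty$.

*Proof.* The difference $\partial_X(\eta_\varepsilon*f)-\eta_\varepsilon*\partial_Xf$ equals
$$
\int\big(X(x)-X(x-h)\big)\cdot\nabla\eta_\varepsilon(h)\,f(x-h)\,dh+\eta_\varepsilon*(f\operatorname{div}X).
$$
Use $\|X-X(\cdot-h)\|_p\le|h|\,\|\nabla X\|_p$. ∎

**Lemma 5.** *Let $u\in H^1$ with $M=\nabla u\in L^\infty$, and let $X_1,\dots,X_m$ be a family with $I>0$. Suppose that for some numbers $A,b$ and every field $X$ of the family,*
$$
\|X\|_\infty+\|\nabla X\|_p\le A,\qquad \|M\|_2+\|\theta\|_\infty+\|\Omega\|_\infty\le b,\qquad \|\partial_X\theta\|_p+\|\partial_X\Omega\|_p\le bA.
$$
*Then, with constants depending only on $d$ and $p$,*
$$
\|\partial_XM\|_p\lesssim bA,\qquad \|M\|_\infty\lesssim b\big(1+\log(A/I)\big). \tag{28}
$$

*Proof.* By (T1), $\|M\|_{BMO}+\|M\|_q\lesssim b$ for each $2\le q<\infty$. Mollifying $u$ shows that, in distributions,
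$$
\partial_XM=\nabla(MX)-M\nabla X. \tag{29}
$$
The trace and antisymmetric part of (29) show that $MX\in L^p$ has divergence and curl in $L^p$. So $\nabla(MX)\in L^p$.

Let $R$ be obtained by applying $\mathbb P$ to each row $\sum_kM_{ik}\nabla X^k$ of $M\nabla X$. By (T2), $\|R\|_p\lesssim bA$. By (29), $\partial_XM+R$ is the gradient of a vector field and lies in $L^p$. Its trace and antisymmetric part are $O(bA)$ in $L^p$. Now (T1) gives the first estimate.

For the second, fix $d<p_1<p$, and put $\alpha=1-d/p_1$ and $1/q=1/p_1-1/p$. Let $U$ be the ball with centre $x$ and radius $\ell\le1$, and let $M_U$ be the mean of $M$ on $U$. By (29), $\|\nabla(MX)\|_{L^{p_1}(U)}\lesssim bA$. Morrey's inequality gives
$$\operatorname{osc}_U(MX)\lesssim bA\ell^\alpha,\qquad \operatorname{osc}_UX\lesssim A\ell^{1-d/p}.$$
The mean of $|M|$ on $U$ is $\lesssim b\ell^{-d/q}$. Averaging the identity
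$$(M(x)-M(y))X(x)=(MX)(x)-(MX)(y)+M(y)(X(y)-X(x))$$
over $y\in U$ therefore gives, for almost every $x$,
$$|(M(x)-M_U)X(x)|\lesssim bA\ell^\alpha .$$

At $x$, choose $d-1$ fields whose wedge product has norm at least $I^{d-1}$. By Cramer's rule, every unit vector $e$ in their span is a combination of them with coefficients at most $A^{d-2}/I^{d-1}$. Choose $\ell^\alpha=(I/A)^{d-1}\le1$. Then $|(M(x)-M_U)e|\lesssim b$.

Comparing means on successively doubled balls gives $|M_U|\lesssim\|M\|_2+\|M\|_{BMO}(1+\log(1/\ell))$. Hence
$$|M(x)e|\lesssim b\big(1+\log(A/I)\big).$$
Take an orthonormal basis $e_1,\dots,e_{d-1}$ of the span and a unit normal $n$. The remaining entries of $M(x)$ are
$$e_i\cdot Mn=n\cdot Me_i+e_i\cdot\Omega n,\qquad n\cdot Mn=\theta-\sum_ie_i\cdot Me_i ,$$
so they obey the same bound. ∎

**Lemma 6.** *Let $\nu\ge\nu_0$. Let $(\rho,u)$ be a Lipschitz solution on $[0,T]$ with striated initial density, satisfying $\rho\le\bar\rho$, $E\le E_0$ and (24). Suppose that $\nabla X_j\in L^\infty(0,T;L^p)$ for all $j$. Then (5)–(7) hold, and $\int_0^T\sigma\|M\|_\infty^2$ is bounded in terms of $C_0$, $T$ and $\mathcal A_3(0)/I(0)$.*

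*Proof.* Let $X$ be one of the fields. By (9), $I(t)\ge I(0)e^{-V}$ and $\|X\|_\infty\le e^V\|X(0)\|_\infty$. For a test function $\psi$, (9) also gives
$$
\int\rho X\cdot\nabla\psi=\int\rho_0X(0)\cdot\nabla(\psi\circ\Phi)=-\int\operatorname{div}(\rho_0X(0))\,\psi\circ\Phi .
$$
Hence $\|\operatorname{div}(\rho X)\|_p\lesssim\mathcal A_3(0)e^{CV}$, and so
$$
\mathcal A_3(t)\lesssim\mathcal A_3(0)e^{CV(t)}+\max_j\|\nabla X_j(t)\|_p. \tag{30}
$$

Apply the chain rule and Lemma 4 to $P(\eta_\varepsilon*\rho)$ and let $\varepsilon\to0$. This gives $\|\partial_XG\|_p\lesssim\mathcal A_3$. We have $\theta=(F+G)/\nu$, $\|\nabla F\|_p+\|\nabla\Omega\|_p\lesssim b$ by (11), and $\|f\|_\infty\lesssim\|f\|_2+\|\nabla f\|_p$. Thus, at almost every time, Lemma 5 applies with $A=\mathcal A_3(t)$ and a constant multiple of $b(t)$. The first bound in (28), with (24), proves (7).

Differentiating $\dot X=MX$ and using (29) gives, in distributions,
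$$(\partial_t+u\cdot\nabla)\nabla X=\partial_XM+M\nabla X-(\nabla X)M .$$
The $L^p$ estimate for transport by a Lipschitz field yields
$$\|\nabla X(t)\|_p\le\mathcal A_3(0)+C\int_0^t(b+\|M\|_\infty)\mathcal A_3 .$$
With (30) and Gronwall's lemma,
$$\mathcal A_3(t)\le C\mathcal A_3(0)\exp\Big(C\int_0^t(b+\|M\|_\infty)\Big),$$
which proves (5).

Finally put $W(t)=1+\log(\mathcal A_3(0)/I(0))+\int_0^t(b+\|M\|_\infty)$. We have just shown that $1+\log(\mathcal A_3/I)\lesssim W$. By (28), $\|M\|_\infty\lesssim bW$, so $W'\lesssim bW$ and $W(t)\le W(0)e^{C_0(1+t)}$. This proves (6). The last assertion follows from $\|M\|_\infty\lesssim bW$ and (24). ∎

## 5. Stability

In this section $\delta f=f_1-f_2$.

**Lemma 7.** *For $i=1,2$, let $(\rho_i,u_i)$ be a Lipschitz solution on $[0,T]$ with pressure law $P_i$ and data $(\rho_{0,i},u_{0,i})$. Suppose $\rho_i\le r^*$ and $\sqrt t\,\nabla u_2\in L^2(0,T;L^\infty)$. Then $v_i=u_i\circ\Phi_i$ satisfy*
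$$
\int_0^T\|\delta v\|_{H^1}^2\lesssim\epsilon:=\|\delta u_0\|_2^2+\|\delta\rho_0\|_2^{1/2}+\max_{[0,r^*]}|\delta P'|^2 .
$$
*The constant depends only on $T,\nu,r^*$, $\max_{[0,r^*]}P_i'$, the norm of $\sqrt t\,\nabla u_2$, and the norms in (2) and in the definition of a Lipschitz solution.*

*Proof.* Use test functions $\psi(t,\Phi^{-1}(t,x))$ in (1), and change variables. For each solution this gives
$$
\partial_t(\rho_0v)=\operatorname{div}\Sigma,\qquad \Sigma=\mathbb A(B)\nabla v-\big(P(\rho_0/J)-P(\tilde\rho)\big)JB^{-T},
$$
where
$$\mathbb A(B)\zeta=J\big(\mu\zeta B^{-1}+(\mu+\lambda)\operatorname{tr}(\zeta B^{-1})\,\mathrm{Id}\big)B^{-T}.$$
Moreover $\operatorname{div}\Sigma=\sqrt{\rho_0J}\;g\circ\Phi$. So $\sqrt{\rho_0}\,v\in H^1(0,T;L^2)$, with initial value $\sqrt{\rho_0}\,u_0$ and $\|\sqrt{\rho_0}\,\partial_tv\|_2\le\|g\|_2$. This justifies the energy computation below, also in the presence of vacuum.

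Since $B_i$ and $B_i^{-1}$ are bounded, $\mathbb A(B_1)\zeta:\zeta\ge\mu J_1|\zeta B_1^{-1}|^2\gtrsim|\zeta|^2$. For the same reason $\delta\Sigma=\mathbb A(B_1)\nabla\delta v+R$, where
$$
\|R\|_2^2\lesssim(1+\|\nabla u_2\|_\infty^2)\|\delta B\|_2^2+\epsilon .
$$
As $\partial_tB_i=\nabla v_i$, we have $\|\delta B(t)\|_2^2\le t\int_0^t\|\nabla\delta v\|_2^2$.

We use the weight $\underline\rho=\min(\rho_{0,1},\rho_{0,2})$. Subtracting the equations,
$$
\underline\rho\,\partial_t\delta v-\operatorname{div}\delta\Sigma=(\rho_{0,2}-\underline\rho)\partial_tv_2-(\rho_{0,1}-\underline\rho)\partial_tv_1 .
$$
Test with $\delta v$. Since $0\le\rho_{0,i}-\underline\rho\le\sqrt{\rho_{0,i}}\,|\delta\rho_0|^{1/2}$, the right side contributes at most
$$(\|g_1\|_2+\|g_2\|_2)\,\|\delta\rho_0\|_2^{1/2}\,\|\delta v\|_4 .$$
Its time integral is $\lesssim\epsilon$, because $v_i\in L^\infty_tH^1$. Thus $Y(t)=\|\sqrt{\underline\rho}\,\delta v(t)\|_2^2+\int_0^t\|\nabla\delta v\|_2^2$ satisfies
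$$
Y(t)\lesssim\epsilon+\int_0^ts\,(1+\|\nabla u_2(s)\|_\infty^2)\,Y(s)\,ds .
$$
Gronwall's lemma and (8), applied with $\underline\rho$, finish the proof. ∎

## 6. Proof of the theorem

**Step 1. Smooth solutions are global.** Take $P$ and data as in (T3), with $\nu\ge\nu_0$ and, if $d=3$, $E_0E_0^\nu\le2c$. Suppose the maximal time $T^*$ is finite. In this step constants may depend on the solution.

By (9), $\nabla X_j$ is bounded in $L^p$ on compact subintervals of $[0,T^*)$, so Section 3 and Lemma 6 apply. Hence
$$\int_0^{T^*}\big(b+\|M\|_\infty+\sigma\|M\|_\infty^2\big)<\infty .$$
By (9), $1/\rho$ is bounded. By (8) and (12), $(\rho-\tilde\rho,u)$ is bounded in $L^2$. Gronwall's lemma applied to
$$(\partial_t+u\cdot\nabla)\nabla\rho=-M^T\nabla\rho-\theta\nabla\rho-\rho(\nabla F+P'\nabla\rho)/\nu$$
shows that $\|\nabla\rho\|_p$ is bounded.

It remains to bound
$$y=1+\|\nabla^6\rho\|_2^2-\sum_{|\gamma|=5}\int L\partial^\gamma u\cdot\partial^\gamma u,$$
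which controls the squared $H^6$ norm. The Gagliardo–Nirenberg and Hölder inequalities give, for $i+j=n$ and $2<q\le\infty$,
$$
\|\nabla^if\,\nabla^jh\|_2\lesssim\|f\|_q\|\nabla^nh\|_{2q/(q-2)}+\|\nabla^nf\|_2\|h\|_\infty. \tag{31}
$$
For $|\gamma|=5$,
$$
(\partial_t-\rho^{-1}L)\partial^\gamma u=f_\gamma:=[\partial^\gamma,\rho^{-1}]Lu-\partial^\gamma\big(u\cdot\nabla u+\rho^{-1}\nabla P\big).
$$
Apply (31) to the commutator with $f=\nabla\rho^{-1}$, $h=M$ and $q=p$. For the other products use $q=\infty$, the usual composition estimate, and $\|u\|_\infty\lesssim1+\|M\|_\infty$. Since $p>d$, interpolation gives
$$
\|f_\gamma\|_2\le C\|\nabla^6u\|_{2p/(p-2)}+C(1+\|M\|_\infty)y^{1/2}\le\varepsilon\|\nabla^7u\|_2+C_\varepsilon(1+\|M\|_\infty)y^{1/2}.
$$
The mass equation and (31) with $q=\infty$ give
$$\|(\partial_t+u\cdot\nabla)\nabla^6\rho\|_2\lesssim\|\nabla^7u\|_2+\|M\|_\infty y^{1/2}.$$

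Test these two equations with $-L\partial^\gamma u$ and $\nabla^6\rho$. The dissipation $\sum_\gamma\int\rho^{-1}|L\partial^\gamma u|^2\gtrsim\|\nabla^7u\|_2^2$ absorbs the terms containing $\nabla^7u$. We get $y'\lesssim(1+\|M\|_\infty^2)y$. So $y$ is bounded on $(T^*/2,T^*)$, and (T3) extends the solution past $T^*$, a contradiction.

**Step 2. Approximation.** Now take data as in the theorem. Keep the fields $X_j(0)$ unchanged, and put
$$
\rho_0^n=\frac{\tilde\rho}n+\Big(1-\frac1n\Big)\eta_{1/n}*\rho_0,\qquad u_0^n=\eta_{1/n}*u_0 .
$$
Choose smooth $P_n$ with $P_n'>0$ and $P_n\to P$ in $C^1([0,\bar\rho])$.

We have $\tilde\rho/n\le\rho_0^n\le\rho_0^*$ and $\|\rho_0^n-\tilde\rho\|_\infty\le\|\rho_0-\tilde\rho\|_\infty$. Also $\rho_0^n-\rho_0\to0$ in $L^2$ and $u_0^n\to u_0$ in $H^1$. By Lemma 4, $\mathcal A_3^n(0)\le C\mathcal A_3(0)$.

On $[0,\bar\rho]$ we have $|H(r)|\le\max|P'|\,(r-\tilde\rho)^2/\tilde\rho$, and the same holds for $H_n-H$ with $P_n'-P'$ in place of $P'$. So the two initial energies converge to $E_0$ and $E_0^\nu$.

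When defining $\nu_0$, fix $\Pi$, $\kappa$ and the upper bounds for the data with a factor $2$ to spare, as we did for $c$. Then for large $n$, Step 1 gives global smooth solutions $(\rho^n,u^n)$. They satisfy the bounds of Section 3 and Lemma 6 uniformly in $n$.

**Step 3. Convergence.** Fix $T$. By Lemma 7, $v^n=u^n\circ\Phi^n$ is Cauchy in $L^2(0,T;H^1)$. Hence $\Phi^n-\mathrm{id}$ converges in $C([0,T];H^1)$. The maps $\Phi^n$ are uniformly bi-Lipschitz, so they and their inverses converge uniformly, to $\Phi$ and $\Phi^{-1}$. By (9), $\rho^n\circ\Phi^n-\tilde\rho$ converges in $C([0,T];L^2)$.

The operators of composition with $(\Phi^n)^{-1}$ are uniformly bounded on $L^2$. They converge on continuous compactly supported functions, hence strongly. Therefore $\rho^n(t)-\tilde\rho\to\rho(t)-\tilde\rho$ in $L^2$ for each $t$, and $u^n\to u$ in $L^2(0,T;L^2)$, with $\partial_t\Phi=u\circ\Phi$. So $(\rho,u)$ solves (1) with the given data.

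By (8) and (3), $\sqrt\sigma\,\dot u^n$ is bounded in $L^2(0,T;H^1)$. With Lemma 6, $\sqrt\sigma\,\partial_tu^n$ is bounded in $L^2(0,T;L^2)$, so $u^n(t)\to u(t)$ in $L^2$ for each $t$. Since $\nabla u^n$ and $\nabla F^n$ are bounded in $L^2(0,T;L^2)$, we have, in distributions,
$$\dot u^n\to\dot u,\qquad \dot F^n\to\dot F,\qquad \sqrt{\rho^n}\,\dot u^n\to\sqrt\rho\,\dot u .$$

Weak lower semicontinuity and Fatou's lemma give (3), (4), (24) and $V(T)<\infty$. In particular $(\rho,u)$ is a Lipschitz solution with flow $\Phi$ and $\rho\le\bar\rho$. By (9), $X_j^n(t)\to X_j(t)$ in $L^2_{\rm loc}$, so $\nabla X_j\in L^\infty(0,T;L^p)$. Lemma 6 now applies to $(\rho,u)$ itself. It gives (5)–(7) and $\sqrt t\,\nabla u\in L^2(0,T;L^\infty)$. Since $T$ is arbitrary, the solution is global.

**Step 4. Uniqueness.** Given another Lipschitz solution with the same data, apply Lemma 7 with the constructed solution as $(\rho_2,u_2)$. Then $\epsilon=0$, so $v_1=v_2$ and $\Phi_1=\Phi_2$. Hence $u_1=u_2$, and $\rho_1=\rho_2$ by (9). ∎

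## 7. The three corrections to the printed statement

This section is not part of the proof. It refers to the arXiv version of [LZ].

**(a) The constant $c$.** It is said there to depend only on the viscosity parameters. Its derivation, however, absorbs $\|\rho\dot u\|_2^2$ into $\|\sqrt\rho\,\dot u\|_2^2$, which uses the density bound.

To see what independence of the density would mean, take any divergence-free $v_0\in H^1(\mathbb R^3)$, and let $\rho_0=\tilde\rho=\Lambda$ and $u_0=v_0/\Lambda$. Then $E_0E_0^\nu\to0$ as $\Lambda\to\infty$, uniformly in $\nu$. For large $\Lambda$, the incompressible limit of [LZ] would give a global solution $u\in L^\infty_tH^1$ with constant density $\Lambda$. Then $\Lambda u(\Lambda t,x)$ would be a global strong solution of the incompressible Navier–Stokes equations with the arbitrary datum $v_0$.

**(b) The exponent in (5).** Read literally, the printed exponent is $C_0(t+t^{3/2}+V(t))$. For $t\ge1$ this follows from (5), and (5) is what the proof in [LZ] yields.

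For small $t$ the literal bound fails. Take $d=2$, smooth $P$, $\rho_0=\tilde\rho$, the single field $X(0)=(1,0)$, and smooth divergence-free $u_0$ with $\|u_0\|_{H^1}\le1$. Differentiating the bound at $t=0$ would give $\|\partial_1\nabla u_0\|_p\le C(1+\|\nabla u_0\|_\infty)$. This is false for rapidly oscillating $u_0$.

**(c) The supremum in (7).** The printed right side is $C_0(1+t+t\mathcal A_3(t))\mathcal A_3(t)$. If $\mathcal A_3$ is read as its running supremum, this follows from (7). Otherwise it is false, as the following example shows.

Take $d=2$, $u_0=0$, and $\rho_0=0$ on $\{1<|x|<2\}$, $\rho_0=\tilde\rho$ elsewhere. This density is striated for a suitable family $\mathcal X$, and by uniqueness the solution is radial. In the vacuum annulus $\nabla F=0$, so there $\theta=(F+P(0)-P(\tilde\rho))/\nu$ depends only on $t$. By (26) and (27), which pass to the limit, $J(t)=\exp\int_0^t\theta$ decays exponentially.

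A particle at radius $r_0\in[1,2]$ moves to the radius $r$ with $r^2=r_1(t)^2+J(r_0^2-1)$. Conservation of mass in the inner disc gives $r_1^2\ge\tilde\rho/\bar\rho$. For $0\ne\chi\in C_c^\infty(1,2)$, the field $Y(0)=\chi(r_0)e_r$ becomes
$$Y(t)=J\,r_0\,\chi(r_0)\,r^{-1}e_r .$$
It has size $O(J)$, its gradient is $O(1)$ on a set of area $O(J)$, and $\partial_Y\rho=0$.

Apply the printed bound to the family $(Y,\varepsilon\mathcal X)$. Letting $\varepsilon\to0$ and then $t\to\infty$ gives $\partial_Y\nabla u\equiv0$. In the annulus $u=(\theta r/2+\beta(t)/r)e_r$, so this forces $\beta\equiv0$. Then $r_1^2=J\to0$, a contradiction.
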